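\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\ze}{\zeta}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\BF}{\overline{F}}
\newcommand{\BG}{\overline{G}}
\newcommand{\Bb}{\overline{b}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\fin}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1.}}
\newcommand{\rem}[1]{\medskip\noindent{\it Remark #1:}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\title{Rates and limit laws for power variations\\ of L\'evy processes}
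\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the difference between the realized $r$--variation of a L\'evy process and the sum, possibly compensated, of the $r$th powers of its jumps. For every process without Gaussian part and every $r\neq1$ for which this sum exists, we find the order of the fluctuations up to constants depending only on $r$. We then give necessary and sufficient conditions for a central limit theorem and describe all possible limits. No regularity of the L\'evy measure is assumed. For $r>2$, a CLT holds exactly when the process has a nonzero scaling limit at small times. For $r\le2$, pairs of small jumps falling in the same interval may produce Brownian or stable limits, or a sum of both. With a Gaussian part, a CLT holds for every power.
\end{abstract}

\section{Introduction}

Realized power variations are among the basic statistics of a process observed at high frequency. For a L\'evy process $X$ sampled with time lag $h$, they are
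\[
V^h_t=\sum_{i=1}^{[t/h]}|X_{ih}-X_{(i-1)h}|^r,\qquad r>0.
\]
Jacod \cite{J07}, extending a theorem of L\'epingle \cite{L}, found their first order behavior as $h\to0$. Unless $r$ is too small, $V^h$ converges after centering to the sum $\Si$ of the $r$th powers of the absolute jumps, compensated if necessary.

Much less is known about the error $V^h-\Si$. When $X$ has a Gaussian part there is a CLT for $r=2$ and for $r>3$, see \cite{JP98,J07}, and \cite{J08,JP12} for It\^o semimartingales. When it has none, the question is left aside in \cite{J07}, where it is pointed out that a CLT need not exist. The closest results we know for this case concern $r=2$, under stable--like assumptions on the small jumps. They are due to Jacod \cite{J04}, to Diop, Jacod and Todorov \cite{DJT}, and to Heiny and Podolskij \cite{HP}. Todorov and Tauchen \cite{TT} treat locally stable processes and powers below the Blumenthal--Getoor index. They note that above this index the exact rate of convergence to $\Si$ is unknown.

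Here we determine the size of the fluctuations of this error for a general L\'evy process, decide when a CLT exists, and find its limit. The main object is the function
\[
k(x,y)=|x+y|^r-|x|^r-|y|^r,
\]
which is the error made when two jumps $x$ and $y$ fall in the same interval. For $r=2$ it is the product $2xy$ that lies behind the results of \cite{J04,DJT}. As an illustration, suppose that $h^{-1/\beta}X_h$ converges in law to a nonconstant stable variable of index $\beta<2$, with jumps of both signs if $r=1$. Our theorems then give the following picture.
\begin{equation}\label{table}
\begin{array}{l|l|l}
\mbox{power}&\mbox{order of the fluctuations}&\mbox{limit}\\ \hline
\beta/2<r<\beta&h^{r/\beta-1/2}&\mbox{Brownian}\\
r=\beta&(h\log(1/h))^{1/2}&\mbox{Brownian}\\
\beta<r<2&h^{r/(2\beta)}&\mbox{stable of index }2\beta/r\\
r=2&(h\log(1/h))^{1/\beta}&\mbox{stable of index }\beta\\
r>2&h^{1/\beta}&\mbox{a sum over the jumps of }X
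\end{array}
\end{equation}
The rate in the line $r=2$ is the one found in the papers just quoted.

We consider only L\'evy processes and pure powers, whereas \cite{J08,DJT,HP,TT} allow random characteristics. As in several results of \cite{J07}, the centering is a truncated mean, which we do not expand. For $r=1$ our criterion is always valid, but we reduce it to conditions on the characteristics only when the positive and negative jumps have comparable activity.

Section 2 contains the notation and the results, and Section 3 collects some tools. The proofs occupy Sections 4--6.

\section{The error process}

\subsection{General setting and notation.}

The real L\'evy process $X$ starts at $0$ and generates the underlying $\sigma$--field. It has characteristics $(b,c,F)$ for the truncation $x1_{\{|x|\le1\}}$, Gaussian part $X^c$, and jump measure $\mu$ with compensator $\nu$. Let $F_\eta$ be the restriction of $F$ to $[-\eta,\eta]$, and put
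\[
v(\eta)=\int x^2F_\eta(dx),\qquad I=\Big\{s\ge0:\int|x|^sF_1(dx)<\infty\Big\}.
\]
We set $\Bb=b-\int xF_1(dx)$ if $1\in I$, and by convention $\Bb=0$ if $1\notin I$. A compound Poisson process has no drift, and may be zero.

Let $\tau(x)=(-1)\vee(x\wedge1)$ and $\phi=\tau^2$. For a measure $M$ on $\R$ we write
\[
\overline M(u)=M(|x|>u),\qquad Q_M(u)=\int\phi(x/u)M(dx)=\frac2{u^2}\int_0^ut\,\overline M(t)\,dt.
\]
We say that $F$ has \emph{comparable tails} if the functions $\BF^\pm(u)=F(\pm x>u)$ satisfy $\BF^+\asymp\BF^-$ near $0$. The class $\CC$ consists of the bounded Lipschitz functions, on $\R$ or $\R^2$, that vanish near the origin.

Fix $r>0$, and put $f(x)=|x|^r$ and $q=r\wedge1$. We assume throughout that
\begin{equation}\label{range}
r>1,\qquad\mbox{or}\qquad c=0\ \mbox{ and }\ 2r\in I.
\end{equation}
In all other cases a CLT for $V^h$ is given by Theorems 2.4 and 2.5 of \cite{J07}. Under (\ref{range}) we can define
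\[
\Si=(f1_{\{|x|\le1\}})\star(\mu-\nu)+(f1_{\{|x|>1\}})\star\mu,\qquad \xi_s=f(X_s)-\Si_s.
\]
For any process $L$ let $L^{(h)}_t=L_{h[t/h]}$. Given a \emph{rate} $a_h>0$, measurable in $h$, and constants $m_h$, set
\[
Z^h_t=\frac1{a_h}\Big(V^h_t-\Si^{(h)}_t-[t/h]\,m_h\Big),\qquad \ze_h=\frac{\xi_h-m_h}{a_h}.
\]
Thus $Z^h_t$ is a sum of $[t/h]$ independent copies of $\ze_h$. We say that \emph{a CLT holds with rate $a_h$} if, for some $m_h$, the processes $Z^h$ converge stably in law for the Skorokhod topology to a limit $Z$ that is not deterministic. Unless otherwise stated, $h\to0$ through all positive reals. Limits are described up to a linear drift, which can be absorbed in $m_h$.

Let $G_\eta$ be the image of $\frac12F_\eta\otimes F_\eta$ by $k$, restricted to $\R\setminus\{0\}$, and let $G=G_1$. We also put
\[
\ka(x,y)=(|x|\wedge|y|)^q\,(|x|\vee|y|)^{r-q}.
\]
When $c=0$, the size of $X_h$ is measured by a continuous version of Pruitt's function \cite{P}:
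\[
H(u)=Q_F(u)+\frac{|B(u)|}u,\qquad B(u)=b+\int\big(u\tau(x/u)-x1_{\{|x|\le1\}}\big)F(dx).
\]
If $X$ is not compound Poisson, then $H(0+)=\infty$ and $H(\infty)=0$. Hence $\rho_h=\sup\{u:hH(u)\ge1\}$ is positive, tends to $0$, and satisfies $hH(\rho_h)=1$.

Finally, let $(T_p)$ enumerate the jump times of $X$. Let $(Y_p)$ be independent copies of a variable $Y$, independent of $X$. When $\int\E\phi(f'(x)Y)F(dx)<\infty$, we set
\[
Z(Y)_t=\lim_{\eta\to0}\Bigg(\sum_{T_p\le t,\ |\De X_{T_p}|>\eta}f'(\De X_{T_p})Y_p-t\int_{|x|>\eta}\E\tau(f'(x)Y)\,F(dx)\Bigg).
\]
If $Y$ is infinitely divisible with L\'evy measure $F_Y$, then $\Ga_Y$ denotes the image of $F_1\otimes F_Y$ by $(x,y)\mapsto f'(x)y$.

\subsection{Results: the rate.}

Let $\xi'_h$ be an independent copy of $\xi_h$. The fluctuations of the error at scale $a$ are measured by
\[
\Phi_h(a)=\frac1{2h}\,\E\phi\Big(\frac{\xi_h-\xi'_h}a\Big).
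\]
We compare this with $\Psi_h(a)=\Psi_h(a,\rho_h)$, where
\[
\Psi_h(a,\rho)=\int\phi\Big(\frac{\ka(x,\rho)}a\Big)F(dx)+h\iint_{|x|,|y|>\rho}\phi\Big(\frac{\ka(x,y)}a\Big)F(dx)F(dy).
\]

\begin{theo}\label{T1}
Assume that $c=0$, that $X$ is not compound Poisson, and that $r\ne1$. There is a constant $C$, depending only on $r$, such that for all $h,a>0$
\begin{equation}\label{two}
C^{-1}\big(\Psi_h(a)\wedge h^{-1}\big)\le\Phi_h(a)\le C\,\Psi_h(a).
\end{equation}
Along any sequence $h\to0$, one can choose $m_h$ so that $Z^h\to0$ in probability, locally uniformly in time, if and only if $\Psi_h(a_h)\to0$.

For $r=1$ the upper bound in (\ref{two}) remains true. If $F$ has comparable tails, so does the lower bound for small $h$ and $a$, with $C$ depending on $F$.
\end{theo}

\subsection{Results: the CLT.}

When $c=0$, we call the following three situations \emph{elementary}. They are settled in Remark 1.
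\begin{itemize}
\item[(E1)] $F=0$, or $X$ is compound Poisson.
\item[(E2)] $r<1$, $0<F(\R)<\infty$ and $\Bb\ne0$.
\item[(E3)] $r=1$, and $X$ or $-X$ equals $L-L'$, where $L$ and $L'$ are independent subordinators and $L'$ is compound Poisson.
\end{itemize}

\begin{theo}\label{T2}
Assume that $c=0$ and that the situation is not elementary. The processes $Z^h$ converge stably in law, for some $m_h$, if and only if the following three conditions hold.
\begin{itemize}
\item[\rm(C1)] If $r>1$, then $X_h/a_h$ converges in law to some $Y$. If $r\le1$, then $|X_h|^r/a_h\to0$ in probability, and we put $Y=0$.
\item[\rm(C2)] For some L\'evy measure $\Ga$, we have $h\int g(z/a_h)G(dz)\to\Ga(g)$ for all $g\in\CC$.
\item[\rm(C3)] $\Phi_h(a_h)$ has a finite limit.
\end{itemize}
The limit process is then
\begin{equation}\label{limit}
Z=Z(Y)+S+\sigma W',
\end{equation}
where $(X,Z(Y))$, $S$ and $W'$ are independent, $W'$ is a standard Brownian motion, and $\sigma\ge0$. The variable $Y$ is constant or strictly stable. The process $S$ is zero or non--Gaussian stable, with L\'evy measure $\Ga-\Ga_Y$. The process $Z$ is deterministic if and only if the limit in {\rm(C3)} is $0$.
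\end{theo}

Condition (C1) is expressed in terms of $(b,F)$ in \cite[Theorem 2]{I} when $Y\ne0$, and it reads $hH(a_h^{1/q})\to0$ when $Y=0$. Condition (C2) with $\Ga\ne0$ says that $\BG$ varies regularly at $0$ with index in $(-2,0)$, that $G(z>u)/\BG(u)$ converges as $u\to0$, and that $h\BG(a_h)$ has a limit in $(0,\infty)$.

The next theorem eliminates (C3). If $F$ is infinite, let $A_h$ be the unique solution of $\Psi_h(A_h)=1$. Put
\[
D_h=\int k(x,\Bb h)^2F_1(dx).
\]
If $v(1)>0$, let $\pi$ be the law of $\log(1/|x|)$ under $x^2F_1(dx)/v(1)$. It is called subexponential if $(\pi*\pi)((t,\infty))\sim2\pi((t,\infty))$ as $t\to\infty$.

\begin{theo}\label{T3}
Assume that $c=0$ and that the situation is not elementary. If $r=1$, assume also that $F$ has comparable tails.

(i) A CLT with a Brownian limit holds if and only if $F$ is infinite and
\begin{equation}\label{normal}
hH(A_h^{1/q})\to0,\qquad h\BG(\de A_h)\to0\quad\mbox{for all }\de>0.
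\end{equation}
Its rate satisfies $a_h\asymp A_h$.

(ii) Let $r>2$. A CLT holds with rate $a_h$ if and only if $X_h/a_h$ converges in law to some $Y\ne0$. The limit is $Z(Y)$.

(iii) Let $r=2$. A CLT with a non--Brownian limit holds with rate $a_h$ if and only if {\rm(C1)} and {\rm(C2)} hold with $(Y,\Ga)\ne(0,0)$ and, in case $Y$ is nondegenerate Gaussian, $\pi$ is subexponential. Then $\sigma=0$.

(iv) Let $r<2$. A CLT with a non--Brownian limit holds with rate $a_h$ if and only if we are in one of the following two cases.
\begin{itemize}
\item[(a)] {\rm(C2)} holds with $\Ga\ne0$, and $D_h/a_h^2$ has a finite limit. Then $Y$ is constant and $\sigma^2=\lim D_h/a_h^2-\int(f'(x)Y)^2F_1(dx)$.
\item[(b)] $r>1$, $\Bb\ne0$, $2r-2\in I$, $u\BG(u)\to0$ as $u\to0$, and $\Bb h/a_h$ has a finite limit $Y\ne0$. Then $Z=Z(Y)$.
\end{itemize}
\end{theo}

\begin{cor}\label{C}
Assume that $h^{-1/\beta}X_h$ converges in law to a nonconstant stable variable of index $\beta\in(0,2)$. If $r=1$, assume that the L\'evy measure of this variable charges both half--lines. Then a CLT holds for every $r>\beta/2$, as described in (\ref{table}). For $r\le2$ the limit is independent of $X$.
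\end{cor}

With a Gaussian part no condition is needed. Let $\mu_r$ be the $r$th absolute moment of $\mathcal N(0,1)$.

\begin{theo}\label{T4}
If $c>0$ and $r>1$, a CLT holds with rate $a_h=h^{((r\wedge2)-1)/2}$ and limit $Z(Y)+\sigma W'$, with $W'$ as in Theorem \ref{T2}. Here $Y=0$ if $r<2$, $Y$ is $\mathcal N(0,c)$ if $r\ge2$, and $\sigma^2=c^r(\mu_{2r}-\mu_r^2)1_{\{r\le2\}}$.
\end{theo}

The cases $r=2$ and $r>3$ are those of \cite{JP98,J07}. The theorem shows that the obstruction observed in \cite{J07} for $2<r\le3$ is only a deterministic bias.

\rem1 In case (E1) there is no CLT. In case (E2) there is one with rate $h^r$, and the limit is $-|\Bb|^r$ times the process counting the jumps. In case (E3) there is one with rate $a_h$ if and only if $L'\ne0$ and $L_h/a_h$ has a nonzero limit in law. See Section \ref{elem}.

\rem2 The last two terms of (\ref{limit}) can occur together. Let $X$ be a symmetric $3/4$--stable process plus a nonzero drift, and let $r=9/8$. By (\ref{Gtail}) below, (C2) holds with $a_h=h^{3/4}$, and by scaling $D_h/h^{3/2}\to\int k(x,\Bb)^2F(dx)\in(0,\infty)$. The limit is the sum of a $4/3$--stable process and a Brownian motion.

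\section{Some technical tools}

Below, $C$ is a constant that may change from line to line, and we often write $a$ for $a_h$.

\subsection{The function $k$.}

\begin{lem}\label{Lk}
a) We have $|k|\le C\ka$, and $\ka\le C|k|$ if $r\ne1$. If $r>1$, then $k(x,y)$ has the sign of $xy$. If $r\le1$, then $k\le0$. If $r=1$, then $k=-2\ka1_{\{xy<0\}}$.

b) There is $C_0\ge1$ such that $|k(x,y+z)|\le C_0(|k(x,y)|+|k(x,z)|)$.

c) If $r\le2$, then $|k(x,y+z)-k(x,y)|\le C\ka(x,z)$.
\end{lem}

\pf The signs and the formula for $r=1$ are immediate. For the bounds in (a), symmetry and homogeneity reduce us to $y=1$ and $|x|\le1$. If $r\ne1$, then $k(x,1)$ vanishes only at $0$, where it is equivalent to $rx$ (if $r>1$) or to $-|x|^r$ (if $r<1$). This gives (a). The function $\ka$ is nondecreasing in $|x|$ and $|y|$ and homogeneous of degree $r$, so (b) follows when $r\ne1$. When $r=1$, the function $|k(x,\cdot)|$ is subadditive.

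The left side of (c) is $|f(y+x+z)-f(y+x)-f(y+z)+f(y)|$, which is symmetric in $x$ and $z$. The bound follows because $f$ is $r$--H\"older if $r\le1$, and $f'$ is $(r-1)$--H\"older if $1<r\le2$. \fin

\subsection{Poisson functionals.}

Let $\Xi$ be a square--integrable function of a Poisson measure with intensity $\lambda$, and let $\nabla_w\Xi$ be the change in $\Xi$ when a point is added at $w$. Projection on the first chaos and the Poincar\'e inequality \cite[Chapter 18]{LP} give
\begin{equation}\label{poinc}
\int(\E\nabla_w\Xi)^2\lambda(dw)\le\Var\Xi\le\int\E\big((\nabla_w\Xi)^2\big)\lambda(dw).
\end{equation}
For the jump measure of $X$ on $[0,h]$ we have the basic identity
\[
\nabla_{s,x}\,\xi_h=k(x,X_h).
\]
We also use Mecke's formula \cite[Chapter 4]{LP}. Sum, over all unordered pairs of points, a nonnegative function of the pair and of the remaining points. The expectation of this sum is obtained by integrating the pair against $\frac12\lambda\otimes\lambda$ and letting the remaining points form an independent copy of the Poisson measure.

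\subsection{Convergence of triangular arrays.}\label{arrays}

The following facts are classical, see \cite[Chapter VII]{JS} and \cite[Lemma 4.2]{J07}. Consider the processes given at time $t$ by the sum of $[t/h]$ independent copies of a random vector $\chi_h$. They converge in law as soon as they do so at $t=1$, and the limit is a L\'evy process. Convergence to a limit with Gaussian covariance $c'$ and L\'evy measure $M$ is equivalent to the convergence of $h^{-1}\E\tau(\chi_h^j)$, which fixes the drift, together with
\[
\frac1h\E\big(\tau(\chi^i_h)\tau(\chi^j_h)\big)\to c'^{ij}+\int\tau(x^i)\tau(x^j)M(dx),\qquad \frac1h\E g(\chi_h)\to M(g)\quad(g\in\CC).
\]
Since $X^{(h)}\to X$ pathwise, $Z^h$ converges stably in law if and only if $(X^{(h)},Z^h)$ converges in law.

In the same way, for L\'evy processes $L^h$, tightness of $L^h_1$ implies tightness of $\sup_{s\le1}|L^h_s|$, and likewise for convergence to $0$. If $c=0$, then $X_h/u_h\to0$ in probability if and only if $hH(u_h)\to0$, and tightness of $X_h/u_h$ implies that $hH(u_h)$ is bounded.

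For a real variable $\chi$ with independent copy $\chi'$, put
\[
\|\chi\|_\de^2=\frac1{2h}\,\E\big((\chi-\chi')^2\wedge\de^2\big).
\]
Then $\|\cdot\|_\de$ satisfies the triangle inequality, and $\|\xi_h/a\|_\de^2=\de^2\Phi_h(\de a)$. Suppose that the partial sums of $\chi_h$, suitably centered, converge to a process with Gaussian variance $\sigma^2$ and L\'evy measure $M$. Applying the criterion above to $\chi_h-\chi'_h$, we get
\begin{equation}\label{semi}
\lim_h\|\chi_h\|_\de^2=\sigma^2+\int(z^2\wedge\de^2)M(dz),\qquad \sigma=\lim_{\de\to0}\lim_h\|\chi_h\|_\de.
\end{equation}

Whenever we prove convergence, we choose $m_h$ so that $\E\tau(\ze_h)=0$. Then
\begin{equation}\label{center}
\E\phi(\ze_h)=\Var\tau(\ze_h)\le4h\,\Phi_h(a_h).
\end{equation}

\subsection{Regular variation.}

\begin{lem}\label{Lrv}
a) If $X_h/a_h$ converges in law to $Y\ne0$, then $Y$ is strictly stable of some index $\alpha\in(0,2]$ (a constant has index $1$), and $a_h$ varies regularly with index $1/\alpha$. If $c=0$ and $Y$ is $\mathcal N(0,1)$, then $v$ varies slowly at $0$ and $hv(a_h)/a_h^2\to1$.

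b) Suppose that $h\int g(z/a_h)G(dz)\to\Ga(g)$ for all $g\in\CC$, where $\Ga\ne0$ is a measure on $\R\setminus\{0\}$ with $\overline\Ga<\infty$. Then $\Ga(\pm z>u)=c_\pm u^{-\gamma}$ for some $\gamma>0$, and $\BG$ and $a_h$ vary regularly with indices $-\gamma$ and $1/\gamma$.

c) Let $a_h$ vary regularly with index $1/\gamma>0$, and let $w$ be nonincreasing with $hw(a_h)$ bounded. Then $w\le Cw_0$ near $0$, where $w_0$ varies regularly with index $-\gamma$ and $hw_0(a_h)\to1$.
\end{lem}

\pf (a) is contained in Theorems 1 and 2 of \cite{I}; the Gaussian case goes back to \cite{DM}. For (b), note that $a_h\to0$, and apply \cite[VIII.8, Lemma 3]{Fe} to the tails of $G$. The index is nonzero because $\overline\Ga(\infty)=0$. For (c), let $1/w_0$ be an asymptotic inverse of $a_h$, and for small $u$ choose $h$ with $u/2\le a_h\le u$. \fin

Suppose that $a_h$ varies regularly with index $1/\gamma$, where $0<\gamma<2$, and that (C2) holds. Then (c) and Karamata's theorem \cite{BGT} yield
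\begin{equation}\label{kara}
\limsup_h\ \de^2hQ_G(\de a_h)\le C\de^{2-\gamma}.
\end{equation}

\section{Theorem \ref{T1} and some consequences}

In this section $c=0$. The quantities $h\Phi_h(a)$ and $h\Psi_h(a,\rho)$ are unchanged if we replace $(X_t,h,\rho,a)$ by $(X_{ht}/\rho,1,1,a/\rho^r)$. So in the proofs we take $h=\rho=1$. Put $\lambda=\BF(1)$ and write
\[
X_1=U+y_1+\dots+y_N,
\]
where the $y_j$ are the jumps of absolute size larger than $1$. We have $H(1)=\lambda+v(1)+|B(1)|$ and $|B(1)-b|\le\lambda$. If $H(1)\le1$, then $\lambda$, $v(1)$ and $|b|$ are at most $1$. Hence each moment of $U$ and of $N$ is bounded by a universal constant.

\subsection{The upper bound.}

We need a slightly more general statement.

\begin{lem}\label{Lup}
Let $hH(\rho)\le1$. Let $\Xi$ be a function of the jumps of $X$ on $[0,h]$ such that $|\nabla_{s,x}\Xi|\le C\ka(x,X_h)$. Then $\|\Xi/a\|_1^2\le C\Psi_h(a,\rho)$.
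\end{lem}

\pf Write $\Psi=\Psi_1(a,1)$ and $K=\{x:|x|>1,\ \ka(x,1)>a\}$. Erasing the jumps in $K$ changes $\|\Xi/a\|_1^2$ by at most $F(K)\le\Psi$, and it preserves the bounds on $\lambda$, $v(1)$ and $b$. So we may assume that $F(K)=0$. By (\ref{poinc}) applied to the centered variable $\tau((\Xi-\Xi')/a)$,
\[
\|\Xi/a\|_1^2\le C\int\E w_x(X_1)\,F(dx),\qquad w_x(y)=\phi(\ka(x,y)/a).
\]
The function $w_x$ is nondecreasing in $|y|$, and $w_x(ty)\le t^{2r}w_x(y)$ for $t\ge1$. Hence
\[
w_x(X_1)\le(N+1)^{2r}\Big((1\vee|U|)^{2r}w_x(1)+\sum_jw_x(y_j)\Big),
\]
and so $\E w_x(X_1)\le Cw_x(1)+C\int_{|y|>1}w_x(y)F(dy)$.

After integration in $x$, the only term that is not part of $\Psi$ is the integral of $w_x(y)$ over $\{|x|\le1<|y|\}$. If $r\le1$, then $w_x(y)=w_x(1)$ there, and the integral is at most $\lambda\Psi$. If $r>1$, then $\ka(x,y)=|x|\ka(y,1)$ there, and the integral is at most $v(1)a^{-2}\int_{|y|>1}\ka(y,1)^2F(dy)$. This is at most $\Psi$, because $F(K)=0$. \fin

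\subsection{The lower bound.}

Now $H(1)=1$. Write $\Phi=\Phi_1(a)$. By Fubini's theorem there is $m$ such that $\ze=(\xi_1-m)/a$ satisfies $\E\phi(\ze)\le2\Phi$. In Steps 2 and 3 we assume that $r\ne1$.

\step1 For some universal $p_0>0$,
\begin{equation}\label{pz}
\PP(|X_1|\ge1/8,\ N\le1)\ge2p_0.
\end{equation}
If $\lambda\ge1/4$, this holds because one of $|U|$ and $|U+y|$ exceeds $1/2$ when $|y|>1$. Otherwise $v(1)+|b|\ge1-2\lambda\ge1/2$, so $\E U^2\ge1/16$, and we apply the Paley--Zygmund inequality to $U^2$. Changing $X$ into $-X$ if needed, we assume that
\begin{equation}\label{pz2}
\PP(X_1\ge1/8,\ N\le1)\ge p_0.
\end{equation}

\step2 Here we treat the large jumps. Let $\ze^0$ be the value of $\ze$ when the $y_j$ are erased. For $N=0,1,2$ respectively, $\ze$ equals
\[
\ze^0,\qquad\ze^0+\frac{k(y_1,U)}a,\qquad\ze^0+\frac{k(y_1,y_2)+k(y_1+y_2,U)}a.
\]
Restrict $\E\phi(\ze)$ to these three events in turn. Using $\lambda\le1$, the subadditivity of $\sqrt\phi$ and Lemma \ref{Lk}(b), we obtain $\E\phi(\ze^0)\le C\Phi$, and then
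\[
\int_{|x|>1}\E\phi\Big(\frac{k(x,U)}a\Big)F(dx)+\iint_{|x|,|y|>1}\phi\Big(\frac{k(x,y)}a\Big)F(dx)F(dy)\le C\Phi.
\]
This bounds the second term of $\Psi_1(a)$. By Lemma \ref{Lk}(b) again,
\[
\int_{|x|>1}\E\big(\phi(k(x,X_1)/a)1_{\{N\le1\}}\big)F(dx)\le C\Phi.
\]
Together with (\ref{pz2}), this gives $\int_{|x|>1}\phi(\ka(x,1)/a)F(dx)\le C\Phi$.

\step3 Here we treat the small jumps. We may assume that $\Phi\le p_0/32$, since otherwise the lower bound is trivial. Let $\theta\in(0,1)$. Let $E$ be the event that $X_{1-\theta}\ge1/16$ and that none of the $y_j$ occurs in $(1-\theta,1]$. Let $U'$ be the contribution of this time interval to $U$, so that $\E U'^2\le2\theta$. Adding a jump $x\in[-1,1]$ at a time $s\in(1-\theta,1]$ does not affect $E$, hence
\[
\nabla_{s,x}\big(\tau(\ze)1_E\big)=d(x)1_E,\qquad d(x)=\tau\big(\ze+k(x,X_1)/a\big)-\tau(\ze).
\]
Put $w(x)=1\wedge(\ka(x,1)/a)$. For fixed $x$, the variable $d(x)$ has a constant sign on $\{X_1>0\}$. On $E\cap\{X_1\ge1/8,\ |\ze|\le1/2\}$ we have $|d(x)|\ge w(x)/C$, and this event has probability at least $p_0-C\theta-8\Phi$. On $E\cap\{X_1\le0\}$ we have $|U'|\ge|X_1|\vee(1/16)$, and $|d(x)|\le Cw(x)(1+|U'|)^r$. By the Cauchy--Schwarz inequality,
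\[
|\E(d(x)1_E)|\ge w(x)\Big(C^{-1}(3p_0/4-C\theta)-C\sqrt\theta\Big).
\]
Fix $\theta$, depending only on $r$, so that the bracket is positive. The first inequality in (\ref{poinc}) then gives
\[
\int w(x)^2F_1(dx)\le C\,\E(\tau(\ze)^21_E)\le C\Phi.
\]
This proves (\ref{two}). The claim about $Z^h\to0$ follows from (\ref{semi}) and (\ref{center}).

\step4 Let $r=1$. Steps 2 and 3 still bound the first term of $\Psi_1(a)$ restricted to $x<0$, and the second term restricted to $xy<0$. In the original scale,
\begin{equation}\label{psi1}
\Psi_h(a)=\frac2{a^2}\int_0^{a\wedge\rho_h}u\BF(u)\,du+\frac{2h}{a^2}\int_0^au\BF(u\vee\rho_h)^2du.
\end{equation}
The restrictions amount to replacing $\BF$ by one of $\BF^\pm$, and $\BF^2$ by $2\BF^+\BF^-$. With comparable tails and small $h$ and $a$, this costs only a constant factor. \fin

\subsection{Two consequences.}

By (\ref{pz}) we have $\PP(|X_h|\ge\rho_h/8)\ge2p_0$. So $\rho_h/a_h$ is bounded if $X_h/a_h$ is tight, and it tends to $0$ if $X_h/a_h\to0$ in probability.

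Next, let $\Xi$ and $\rho$ be as in Lemma \ref{Lup}, and let $r\ne1$ and $\eta\le1$. Since $h\BF(\rho)\le1$, separating the jumps larger than $\eta$ gives
\begin{equation}\label{U}
\|\Xi/a\|_\de^2\le C\Big(\de^2\BF(\eta)+\frac1{a^2}\int\ka(x,\rho)^2F_\eta(dx)+\de^2hQ_{G_\eta}(\de a)\Big).
\end{equation}
If $r=1$ and $F$ is infinite with comparable tails, this holds for $\eta=1$ and small $\de a$. If $r\ge2$ and $\rho\le1$, the middle term is at most $v(\eta)\rho^2/a^2$.

\section{Proof of Theorem \ref{T2}}

The aim is to show that $\ze_h$ can be large, with probability of order $h$, for only two reasons. Either the interval contains a jump of size of order $1$, or it contains two jumps $x,y$ with $k(x,y)$ of order $a_h$.

For quantities depending on $h$ and $\eta$, we write $o^*(1)$ when $\limsup_{\eta\to0}\limsup_h$ of the absolute value is $0$, and $O^*(1)$ when it is finite. We put $o^*(h)=h\,o^*(1)$ and $O^*(h)=h\,O^*(1)$. Let $X^\eta$ and $\Si^\eta$ be obtained from $X$ and $\Si$ by removing the jumps at the times where $|\De X|>\eta$, without changing the compensators. Let $\ze^\eta_h$ be the corresponding version of $\ze_h$. We consider two properties:
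\begin{gather}
\PP(|\ze_h|>\de)=O(h)\quad\mbox{for all }\de>0,\label{H1}\\
X_h/a_h\mbox{ is tight if }r>1,\qquad|X_h|^r/a_h\to0\mbox{ in probability if }r\le1.\label{H2}
\end{gather}

\subsection{Intervals with a large jump.}

If $[0,h]$ contains exactly one jump $x$ with $|x|>\eta$, then $\ze_h=\ze_h^\eta+k(x,X^\eta_h)/a$. Under (\ref{H1}), $\ze^\eta_h\to0$ in probability. Moreover $\PP(X^\eta_h=X_h)\to1$ and $X_h\to0$ in probability. Hence, for any bounded Lipschitz $g$,
\begin{equation}\label{one}
\frac1h\E g(X_h,\ze_h)=\int_{|x|>\eta}\E g\Big(x,\frac{k(x,X_h)}a\Big)F(dx)+\frac{e^{-h\BF(\eta)}}h\,\E g(X^\eta_h,\ze^\eta_h)+o(1).
\end{equation}

\begin{lem}\label{Lapr}
Under the assumptions of Theorem \ref{T2}, convergence in law of $Z^h$ implies (\ref{H1}) and (\ref{H2}).
\end{lem}

\pf By Section \ref{arrays}, $l(\de)=\limsup_hh^{-1}\PP(|\ze_h|>\de)$ is finite and tends to $0$ as $\de\to\infty$. By (\ref{one}),
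\[
\limsup_h\int_{|x|>\eta}\PP(|k(x,X_h)|>2\de a)\,F(dx)\le l(\de).
\]
If $r\ne1$ and $|y|\le\eta<|x|$, then $|k(x,y)|\ge|y|^q\eta^{r-q}/C$. If $r>1$, we fix $\eta$ with $\BF(\eta)>0$ and let $\de\to\infty$. If $r<1$, then $F$ is infinite, and we let $\eta\to0$. In both cases we get (\ref{H2}).

Let $r=1$. Again $F$ is infinite, say on $(0,\infty)$, and the same argument gives $X_h^-/a\to0$ in probability. If $F$ is also infinite on $(-\infty,0)$, we are done by symmetry. Otherwise, remove from $X$ its negative jumps and its jumps larger than $\eta$, and call the result $X'$. Then $\PP(X'_h=X_h)\to1$. Since (E3) is excluded, either $1\notin I$ or $\Bb<0$, so $\E X'_1<0$ for small $\eta$. The function
\[
\psi(t)=\log\E e^{-tX'_1}=-t\,\E X'_1+\int_{(0,\eta]}(e^{-tx}-1+tx)F(dx)
\]
is then positive and increasing for $t>0$, and $\psi(2t)\le4\psi(t)$. Let $a'$ be the smallest number $\ge a$ with $h\psi(1/a')\le1$. The variables $e^{-X'_h/a'}$ are bounded in $L^2$, and $(X'_h)^-/a'\to0$ in probability. Therefore
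\[
1\le e^{h\psi(1/a')}=\E e^{-X'_h/a'}\le\E e^{-(X'_h)^+/a'}+o(1).
\]
It follows that $h\psi(1/a')\to0$, so that $a'=a$ eventually, and that $(X'_h)^+/a\to0$ in probability. \fin

\subsection{Intervals with small jumps only.}

In the next lemma $c$ is arbitrary. Its first two steps use first passage arguments of the type familiar from the inequalities of Ottaviani and Hoffmann--J\o rgensen.

\begin{lem}\label{Lpair}
Assume (\ref{H1}) and (\ref{H2}), and put $Y_h=1_{\{r>1\}}X_h/a_h$. For $g\in\CC$ on $\R^2$,
\begin{equation}\label{key}
\frac1h\E g(X_h,\ze_h)=\int_{|x|>\eta}\E g(x,f'(x)Y_h)F(dx)+h\int g(0,z/a_h)G_\eta(dz)+o^*(1).
\end{equation}
\end{lem}

\pf For $x\ne0$, (\ref{H2}) gives $k(x,X_h)/a-f'(x)Y_h\to0$ in probability. So we only have to study the second term on the right of (\ref{one}). Choose $\de>0$ such that $g$ vanishes on $[-3\de,3\de]^2$, and let $\eta\le\de\wedge1$.

Put $\tilde f=f\wedge(4\eta)^r$, and let $\tilde k$ be associated with $\tilde f$ as $k$ is with $f$. Let $\omega(y)=2r(4\eta)^{r-1}|y|$ if $r>1$, and $\omega(y)=2|y|^r$ if $r\le1$. For all $x,y,z$,
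\[
|\tilde k(x,y)|\le\omega(y),\qquad|\tilde k(x,y+z)-\tilde k(x,y)|\le\omega(z).
\]
For $s\le h$ set
\[
z_s=\frac1a\Big(\tilde f(X^\eta_s)-\Si^\eta_s-\frac sh\,m_h\Big),\qquad R=\sup_{s\le h}|z_s|+\frac1a\sup_{s\le h}\omega(2X^\eta_s).
\]
Let $\Omega_h=\{\sup_{s\le h}|X^\eta_s|\le3\eta\}$. By the strong Markov property and Doob's inequality,
\[
\PP(\Omega_h^c)\le\PP\big(\sup_{s\le h}|X^\eta_s|>\eta\big)^2=O(h^2).
\]
On $\Omega_h$ we have $z_h=\ze_h^\eta$. Hence (\ref{H1}) gives $\PP(|z_h|>\ep)=O^*(h)$ for all $\ep>0$. Since $g$ is Lipschitz, $\E g(X^\eta_h,\ze^\eta_h)=\E g(0,z_h)+o^*(h)$.

By (\ref{H2}), $\sup_{s\le h}f(X_s)/a\to0$ in probability. As $\ze_h\to0$, we get $(\Si_h+m_h)/a\to0$, and then $\sup_{s\le h}|\Si_s+sm_h/h|/a\to0$ in probability. Using (\ref{H2}) once more for the second term of $R$, we obtain
\[
p(\ep):=\PP(R>\ep)=o^*(1)\qquad\mbox{for all }\ep>0.
\]
For a stopping time $T$ we have $z_{T+s}-z_T=z'_s+\tilde k(X^\eta_T,X'_s)/a$, where $(X',z')$ is a copy of $(X^\eta,z)$ independent of the past. So on $\{T\le h\}$, with conditional probability at least $1-p(\ep)$,
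\begin{equation}\label{markov}
|z_s-z_T|\le\ep,\quad|\tilde k(x,X^\eta_s)-\tilde k(x,X^\eta_T)|\le\ep a\qquad\mbox{for all }s\in[T,h],\ x\in\R.
\end{equation}

\step1 A large value of $z_h$ comes from a large jump of $z$. Indeed, let $T=\inf\{s:|z_s|>\ep\}$. By (\ref{markov}),
\[
(1-p(\ep/2))\,\PP(T\le h)\le\PP(|z_h|\ge\ep/2),
\]
so $\PP(T\le h)=O^*(h)$ and $\PP(T\le h,\ |z_h-z_T|>\ep)=o^*(h)$. With $\ep=\de$ this gives
\begin{equation}\label{s1}
\PP\big(|z_h|>3\de,\ \sup_{s\le h}|\De z_s|\le\de\big)=o^*(h).
\end{equation}
Let $K$ be the number of $s\le h$ with $|\De z_s|>\ep$. We have $\PP(K\ge1)=O^*(h)$, and (\ref{markov}) gives $\PP(K\ge j+1)\le p(\ep/2)\PP(K\ge j)$. Thus $\E K=O^*(h)$. Since $\De z_s=\tilde k(\De X^\eta_s,X^\eta_{s-})/a$, the compensation formula yields, for all $\ep>0$,
\begin{equation}\label{s1b}
\int_0^hds\int\PP\big(|\tilde k(x,X^\eta_s)|>\ep a\big)F_\eta(dx)=O^*(h).
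\end{equation}

\step2 Put $\de'=\de/(4C_0)$. Call a pair of jumps $x,y$ of $X^\eta$ in $[0,h]$ \emph{heavy} if $|k(x,y)|>\de'a$. We claim that
\begin{equation}\label{s2}
\PP(|z_h|>3\de\mbox{ and no pair is heavy})=o^*(h).
\end{equation}
For $|x|\le\eta$ and $s\le h$, let $E(x,s)$ be the event, predictable in $s$, on which
\[
|\tilde k(x,X^\eta_{s-})|>\de a,\qquad\sup_{u<s}|X^\eta_u|\le3\eta,\qquad\sup_{u<s}|k(x,\De X^\eta_u)|\le\de'a.
\]
Let $T'=\inf\{u:|\tilde k(x,X^\eta_u)|>\de'a\}$. On $E(x,s)$ we have $T'<s$, and $\tilde k=k$ at all the points involved. So Lemma \ref{Lk}(b) gives $|\tilde k(x,X^\eta_{T'})|\le2C_0\de'a=\de a/2$ on this event. Two applications of (\ref{markov}) now give
\[
\PP(E(x,s))\le p(\de/2)\,\PP(T'<s)\le\frac{p(\de/2)}{1-p(\de'/3)}\,\PP\big(|\tilde k(x,X^\eta_s)|>\de'a/2\big).
\]
By (\ref{s1b}), the expected number of jump times $s\le h$ at which $E(\De X^\eta_s,s)$ occurs is $o^*(h)$. On $\Omega_h$, if no pair is heavy, every $s$ with $|\De z_s|>\de$ is such a time. So (\ref{s2}) follows from (\ref{s1}).

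\step3 Let $\ep<\de'/2$. Given a heavy pair $x,y$, let $X',z',R'$ be computed from the path with these two jumps erased. Call the pair \emph{isolated} if $R'\le\ep$. We have
\[
z_h=z'_h+\big(k(x,y)+\tilde k(x+y,X'_h)\big)/a.
\]
Thus $|z_h-k(x,y)/a|\le\ep$ for an isolated pair. Such a pair is also the only heavy one, because every other jump $u$ satisfies $\omega(u)\le\ep a$.

By Mecke's formula, the expected number of heavy pairs is $n_h=h^2\,\overline{G_\eta}(\de'a)$, and the expected number of those that are not isolated is $n_hp(\ep)$. Hence $n_h(1-p(\ep))\le\PP(|z_h|>\de'/2)$, and so $n_h=O^*(h)$. With (\ref{s2}) we obtain
\[
\E\Big|g(0,z_h)-\sum_{\rm pairs}g\big(0,k(x,y)/a\big)\Big|\le o^*(h)+Cn_h\big(\ep+p(\ep)\big).
\]
The sum has expectation $h^2\int g(0,z/a)G_\eta(dz)$, and $\ep$ is arbitrarily small. This proves (\ref{key}). \fin

\subsection{End of the proof.}\label{end}

\step1 Under (C1), for $g\in\CC$ on $\R$,
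\begin{equation}\label{diff}
h\int g(z/a)(G-G_\eta)(dz)\to\int_{\eta<|x|\le1}F(dx)\int g(f'(x)y)F_Y(dy).
\end{equation}
Indeed, up to $O(h)$, the left side is the integral over $\{\eta<|x|\le1\}$ of
\[
h\int g(k(x,y)/a)F_\eta(dy).
\]
Since $|k(x,y)|\le C|y|^q$, this is bounded by $Ch\BF(\ep a^{1/q})$ for some $\ep>0$. The bound stays finite under (C1), and it tends to $0$ if $Y=0$. If $Y\ne0$, then $a\to0$, the measures $hF(a\,dy)$ converge weakly to $F_Y$ away from $0$, and $k(x,ay)/a\to f'(x)y$ locally uniformly in $y$. So (\ref{diff}) follows by dominated convergence.

\step2 Suppose that $Z^h$ converges stably in law, and let $M$ be the L\'evy measure of $(X,Z)$. Then (C3) holds by (\ref{semi}), and (\ref{key}) holds by Lemma \ref{Lapr}. Let $Y$ be a subsequential limit in law of $Y_h$. Taking $g(x,z)$ in (\ref{key}) to vanish for small $|x|$, we see that $M$ coincides on $\{x\ne0\}$ with the measure
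\[
M_Y(g)=\int\E g(x,f'(x)Y)F(dx).
\]
As $F\ne0$, this determines the law of $Y$, and (C1) follows.

Let $\Ga_0(dz)=M(\{0\}\times dz)$. For $g$ depending only on $z$, (\ref{key}) gives $h\int g(z/a)G_\eta(dz)=\Ga_0(g)+o^*(1)$. Add (\ref{diff}) and let $\eta\to0$, first for $g\ge0$. We get the convergence in (C2), with $\Ga=\Ga_0+\Ga_Y$ and $\overline\Ga<\infty$.

Now apply Lemma \ref{Lrv}. The variable $Y$ is constant or strictly stable, and $\Ga$ is zero or has power tails of some index $\gamma>0$. If $\Ga_Y\ne0$, then $Y$ has index $\alpha<2$, and $\gamma=\alpha$ because $a_h$ has only one index. If $\Ga_Y=0$ and $\Ga\neq0$, then $\Ga=\Ga_0$ is a L\'evy measure, so again $\gamma<2$. Thus $\Ga$ and $\Ga_0$ are zero or stable L\'evy measures. Finally, (\ref{limit}) is the L\'evy--It\^o decomposition corresponding to
\begin{equation}\label{M}
M=M_Y+\de_0\otimes(\Ga-\Ga_Y),
\end{equation}
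and the last claim of the theorem follows from (\ref{semi}).

\step3 Conversely, assume (C1) and (C2), and suppose for now only that $\Phi_h(a_h)$ is bounded. With the centering of (\ref{center}), both (\ref{H1}) and (\ref{H2}) hold. By (\ref{key}) and (\ref{diff}), $h^{-1}\E g(X_h,\ze_h)\to M(g)$ for $g\in\CC$, with $M$ as in (\ref{M}). Here $M(g)$ is finite for $g\ge0$, because the left side is bounded.

The truncated first moments of Section \ref{arrays} converge, and the truncated second moments are bounded. So every sequence has a subsequence along which $(X^{(h)},Z^h)$ converges in law, and all the limits have the same drift and the same L\'evy measure. Since $c=0$, their Gaussian covariance reduces to the variance $\sigma^2$ of the second component. By (\ref{semi}), along the subsequence,
\begin{equation}\label{sig}
\sigma^2=\lim\Phi_h(a_h)-\int\phi(z)M(dx,dz).
\end{equation}
Under (C3) all the limits therefore coincide. \fin

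Step 3 and (\ref{semi}) also give the following rule. Under (C1) and (C2), the processes $Z^h$ converge stably in law, with $\sigma=0$, as soon as
\begin{equation}\label{rule}
\lim_{\de\to0}\ \limsup_h\ \|\xi_h/a_h\|_\de=0.
\end{equation}
Note that (\ref{rule}) makes $\Phi_h(a_h)$ bounded, since $\|\cdot\|_1\le\de^{-1}\|\cdot\|_\de$ for $\de\le1$.

\section{Proofs of the other results}

By Theorem \ref{T2}, when $c=0$ the limit in a CLT is Brownian exactly when $(Y,\Ga)=(0,0)$.

\subsection{Proof of Theorem \ref{T3}--(i).}

If $r=1$, then (\ref{psi1}) and $h\BF(\rho_h)\le1$ show that $\Psi_h(a)\to0$ for each fixed $a$. So $A_h$ and the rate of any CLT tend to $0$, and we may use (\ref{two}) in this case too.

If the limit is $\sigma W'$, then $\Phi_h(ta_h)\to\sigma^2/t^2$ for all $t>0$, by (\ref{semi}). As $\Psi_h\le2F(\R)$, it follows from (\ref{two}) that $F$ is infinite, and then that $A_h\asymp a_h$. So (\ref{normal}) is (C1) and (C2) with $(Y,\Ga)=(0,0)$.

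Conversely, assume (\ref{normal}). By (\ref{two}), $\Phi_h(A_h)\asymp1$. Along any sequence on which $\Phi_h(A_h)\to\sigma^2$, Step 3 of Section \ref{end} gives the limit $\sigma W'$ for the rate $A_h$. Hence the rate $A_h\Phi_h(A_h)^{1/2}$ gives the limit $W'$. \fin

\subsection{Proof of Theorem \ref{T3}--(ii).}

\step1 Suppose that $X_h/a_h$ is tight, and that $a_h$ varies regularly with index $1/\alpha$, where $0<\alpha\le2$. We claim that
\begin{equation}\label{small}
hQ_{G_\eta}(a_h)=o^*(1).
\end{equation}
Choose $\alpha'<\alpha$ with $(r-1)\alpha'>\alpha$. Lemma \ref{Lrv}(c) applies to $Q_F$, so $(r-1)\alpha'\in I$. For small $h$ we also have
\[
hQ_{F_1}(a_h/t)\le Ct^{\alpha'},\qquad0<t\le1.
\]
When $a_h/t$ is below a fixed small number, this follows from Potter's bounds \cite{BGT}. Otherwise it follows from $Q_{F_1}(u)\le Cu^{-2}$ and $h\le a_h^{\alpha'}$. Since $\ka(x,y)=|x|^{r-1}|y|$ for $|y|\le|x|$,
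\[
hQ_{G_\eta}(a_h)\le C\int hQ_{F_1}(a_h/|x|^{r-1})F_\eta(dx)\le C\int|x|^{(r-1)\alpha'}F_\eta(dx),
\]
which proves (\ref{small}).

\step2 If $X_h/a_h\to Y\ne0$, Step 1 applies by Lemma \ref{Lrv}(a). By (\ref{diff}) and (\ref{small}), condition (C2) holds with $\Ga=\Ga_Y$. We have $\de^2Q_{G_\eta}(\de a)\le Q_{G_\eta}(a)$ for $\de\le1$, and $\rho_h/a_h$ is bounded. So (\ref{U}) gives (\ref{rule}), and the limit is $Z(Y)$.

\step3 It remains to exclude a CLT with $Y=0$. If $\Ga\ne0$, Step 1 applies by Lemma \ref{Lrv}(b), and (\ref{diff}) and (\ref{small}) give $\Ga=0$, a contradiction.

Suppose then that $\Ga=0$, so that $\sigma>0$. Since $\rho_h/a_h\to0$, (\ref{semi}) and (\ref{U}) with $\eta=1$ and small $\de$ give $\liminf hQ_G(a_h)>0$. In particular $G$ is infinite, and we can define $a'_h$ by $hQ_G(a'_h)=1$. From
\[
Q_G(\de a)\ge\de^{-2}\big(Q_G(a)-\BG(\de a)\big)
\]
we get $a'_h\ge\de a_h$ for some $\de>0$ and all small $h$. Hence $h\BG(a'_h)\to0$, that is, $\BG(u)/Q_G(u)\to0$ as $u\to0$. The derivative of $\log(u^2Q_G(u))$ with respect to $\log u$ is $2\BG(u)/Q_G(u)$ almost everywhere. So $u^2Q_G(u)$ varies slowly, and $a'_h$ varies regularly with index $1/2$.

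Since $X_h/a'_h\to0$, Step 1 gives $hQ_{G_\eta}(a'_h)=o^*(1)$. Also $hQ_{G-G_\eta}(a'_h)\le C\BF(\eta)\,hQ_F(a'_h)\to0$. This contradicts $hQ_G(a'_h)=1$. \fin

\subsection{Proof of Theorem \ref{T3}--(iii).}

For both implications we may assume (C1) and (C2) with $(Y,\Ga)\ne(0,0)$. Then $\rho_h/a_h$ is bounded. Unless $Y$ is nondegenerate Gaussian, $a_h$ varies regularly with index larger than $1/2$. In that case (\ref{U}) and (\ref{kara}) give (\ref{rule}), and we are done.

In the remaining case we rescale $a_h$ so that $Y$ is $\mathcal N(0,1)$. By Lemma \ref{Lrv}, $\Ga=0$, the function $v$ varies slowly, and $hv(a)/a^2\to1$. Put
\[
J_\eta=\frac h{a^2}\iint_{|xy|\le a}x^2y^2F_\eta(dx)F_\eta(dy),\qquad\Theta_h=J_1-2v(1).
\]
Slow variation gives $J_1-J_\eta\to2(v(1)-v(\eta))$, so $J_\eta=\Theta_h+o^*(1)$. Since $k(x,y)=2xy$ and $\Ga=0$, we have $\de^2hQ_{G_\eta}(\de a)=2J_\eta+o(1)$. The pairs with $|x|\wedge|y|\le\rho_h$ contribute at most $2v(\eta)\rho_h^2/a^2$ to $J_\eta$, so we also have $\de^2\Psi_h(\de a)\ge J_\eta+o^*(1)$.

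If $\Theta_h\to0$, then (\ref{U}) gives (\ref{rule}). If instead we know that $Z^h$ converges, then (\ref{semi}), (\ref{U}) and the lower bound in (\ref{two}) give
\begin{equation}\label{theta}
C^{-1}\limsup\Theta_h\le\sigma^2\le C\liminf\Theta_h.
\end{equation}
With $t=\log(1/a_h)$ we have
\[
J_1\sim v(1)\,\frac{(\pi*\pi)([t,\infty))}{\pi([t,\infty))}.
\]
As $v$ varies slowly, $\pi([t+1,\infty))\sim\pi([t,\infty))$. Every large number is within distance $1$ of some $\log(1/a_h)$. So the upper and lower limits of this ratio as $h\to0$ are those for $t\to\infty$, with open or closed tails. Thus $\Theta_h\to0$ if and only if $\pi$ is subexponential.

Moreover, $\pi$ has no positive exponential moment. For every such law on $[0,\infty)$, the lower limit of the ratio equals $2$, by Foss and Korshunov \cite[Theorem 1]{FK}. So $\liminf\Theta_h=0$, and (\ref{theta}) forces first $\sigma=0$ and then $\Theta_h\to0$. \fin

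\subsection{Proof of Theorem \ref{T3}--(iv).}

Under (a), under (b), and under a CLT with a non--Brownian limit, (C2) holds and $a_h$ varies regularly with index $1/\gamma$ for some $\gamma\in(0,2]$. The value $\gamma=2$ can arise only in a CLT with $Y$ nondegenerate Gaussian. We work under these properties.

\step1 Put $\beta=r\gamma/2<2$. By Lemma \ref{Lk}(a), and the comparable tails if $r=1$, we have $\overline{F_1}(u)^2\le C\BG(u^r/C)$ for small $u$. So Lemma \ref{Lrv}(c) gives $\BF(u)\le u^{-\beta+o(1)}$.

Let $H^0$ and $B^0$ be associated with the process $X^0_t=X_t-\Bb t$. If $1\in I$, then $|B^0(u)|\le\int_0^u\BF(t)dt<\infty$. If $1\notin I$, then $\beta\ge1$ and $|B^0(u)|\le C+\int_u^1\BF(t)dt$. In both cases $H^0(u)\le u^{-\beta+o(1)}$. Since $r<2q$,
\[
hH^0(a_h^{1/q})\le h^{1-r/(2q)+o(1)}\to0.
\]
So (C1) means that $\Bb h/a_h$ tends to a constant $Y$ if $r>1$, and that $|\Bb h|^r/a_h\to0$ if $r\le1$. In particular $\gamma<2$, and so $\beta<r$.

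\step2 If $\Bb\ne0$, then $q\in I$, so the following sums converge absolutely:
\[
\Xi=\xi_h-\sum_{s\le h}k(\De X_s,\Bb h),\qquad\Lambda_h=\sum_{s\le h}k(\De X_s,\Bb h)1_{\{|\De X_s|\le1\}}.
\]
If $\Bb=0$ the sums vanish. By Lemma \ref{Lk}(c), $|\nabla_{s,x}\Xi|\le C\ka(x,X^0_h)$. Take $\beta'\in(\beta,r)$ and $\rho=h^{1/\beta'}$. Then $\beta'\in I$ and $hH^0(\rho)\to0$. Considering $|x|\le\rho$ and $\rho<|x|\le1$ separately, we find
\[
\ka(x,\rho)^2\le|x|^{\beta'}(\rho^{2r-\beta'}+\rho^2),\qquad|x|\le1.
\]
We have $a_h^2=h^{r/\beta+o(1)}$ and $(2r-\beta)\wedge2>r$. So the last factor is $o(a_h^2)$ if $\beta'$ is close enough to $\beta$. Now apply (\ref{U}) to $\Xi$ and $X^0$, with $\eta=1$, and use (\ref{kara}). The jumps larger than $1$ contribute at most $\de\BF(1)^{1/2}$ to $\|\cdot\|_\de$, so
\begin{equation}\label{red}
\limsup_h\|(\xi_h-\Lambda_h)/a_h\|_\de^2\le C(\de^2+\de^{2-\gamma}).
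\end{equation}

\step3 Assume (C1). We show that (C3) holds if and only if $D_h/a_h^2$ has a finite limit. The functions $\ell_h(x)=k(x,\Bb h)/a_h$ converge uniformly on $[-1,1]$ to the bounded function $\ell(x)=f'(x)Y$, and $F_1(\ell_h^2)=D_h/a_h^2$.

Clearly $\|\Lambda_h/a\|_1^2\le F_1(\ell_h^2)$. Conversely, the characteristic function of $(\Lambda_h-\Lambda'_h)/a$ gives, for $0<t\le1$,
\[
1-\exp\big(-2hF_1(1-\cos t\ell_h)\big)\le4h\|\Lambda_h/a\|_1^2.
\]
Taking $t$ small, we see that $F_1(\ell_h^2)$ is bounded when $\|\Lambda_h/a\|_1$ is. By (\ref{red}), $\Phi_h(a_h)$ is thus bounded if and only if $D_h/a_h^2$ is.

Take a sequence along which both quantities converge. The L\'evy processes $(\ell_h1_{[-1,1]})\star(\mu-\nu)$, and their discretizations, then converge in law to a process with Gaussian variance $\lim F_1(\ell_h^2)-F_1(\ell^2)$. By (\ref{semi}) and (\ref{red}),
\[
\sigma^2=\lim D_h/a_h^2-F_1(\ell^2).
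\]
Comparison with (\ref{sig}) proves the equivalence, and the formula for $\sigma^2$.

\step4 If $\Bb\ne0$, then
\begin{equation}\label{Dh}
\frac{D_h}{|\Bb h|^{2q}}\to\begin{cases}F_1(f'^2)\in[0,\infty]&\mbox{if }r>1,\\ \infty&\mbox{if }r\le1.\end{cases}
\end{equation}
Infinite limits follow from Fatou's lemma. Finite ones follow by dominated convergence, because $\ka(x,y)\le|x|^{r-1}|y|$ for $1<r\le2$.

If $\Ga\ne0$, then $F_1\ne0$. By (\ref{Dh}) and Step 1, convergence of $D_h/a_h^2$ to a finite limit then implies (C1). So Step 3 shows that the CLT is equivalent to (a).

If $\Ga=0$, a non--Brownian limit requires $Y\ne0$, that is, $r>1$ and $\Bb h/a_h\to Y\ne0$. Then (C2) reads $u\BG(u)\to0$. By (\ref{Dh}) and Step 3, (C3) reads $2r-2\in I$, and $\sigma=0$. This is (b). \fin

\subsection{Proof of Corollary \ref{C}.}

Let $F^*$ be the L\'evy measure of the stable limit. We have $c=0$, $\Bb=0$ and $u^\beta F(u\,dx)\to F^*$ away from $0$. Also $H(u)\asymp u^{-\beta}$, so $\rho_h\asymp h^{1/\beta}$. The case $r>2$ is Theorem \ref{T3}--(ii).

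For $r=2$, integrate the one--sided tails of $F_1$ at $u/(2|x|)$ against $F_1(dx)$. This shows that $u^\beta G(\pm z>u)/\log(1/u)$ have finite limits, not both zero. So (iii) applies with $a_h=(h\log(1/h))^{1/\beta}$ and $Y=0$.

For $r<2$, rescaling both jumps by $u^{1/r}$ gives
\begin{equation}\label{Gtail}
u^{2\beta/r}G(\pm z>u)\to\tfrac12(F^*\otimes F^*)(\pm k>1)<\infty.
\end{equation}
Indeed, the part of $\{|k|>1\}$ where $|x|\vee|y|\le K$ stays away from the axes. The remaining part has rescaled mass at most $C\int_K^\infty x^{-1-\beta+\beta(r-q)}dx$, which tends to $0$ as $K\to\infty$. If $r>\beta$, then (iv--a) applies with $a_h=h^{r/(2\beta)}$ and $D_h=0$.

Finally let $\beta/2<r\le\beta$, so that $2(r-q)<\beta<2q$. Suppose that $a\to0$ and $\rho_h^q/a\to0$. The jumps larger than $1$ then contribute $o(1)$ to $\Psi_h(a)$. By the tail estimates above, the rest is of order
\[
\frac1{a^2}\Big(\rho_h^{2r-\beta}+h\int_{\rho_h^r}^au^{1-2\beta/r}du\Big).
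\]
Hence $A_h$ has the order shown in (\ref{table}). Both $hA_h^{-\beta/q}$ and $hA_h^{-2\beta/r}$ tend to $0$, which gives (\ref{normal}). \fin

\subsection{Proof of Theorem \ref{T4}.}

Since $X_h/\sqrt h$ converges in law to $\mathcal N(0,c)$, (C1) holds with the stated $Y$. Put $r'=r\wedge2$. On $[-1,1]^2$ we have $\ka(x,y)\le|xy|^{r'/2}$, so $\int|z|^{4/r'}G(dz)<\infty$ and $\BG(u)=o(u^{-4/r'})$. As $ha_h^{-4/r'}\le1$ for $h\le1$, (C2) holds with $\Ga=0$.

Let $X''=X-X^c$ and $\xi''_h=f(X''_h)-\Si_h$, so that
\[
\xi_h-f(X^c_h)=\xi''_h+k(X''_h,X^c_h).
\]
Erasing the jumps larger than $\eta\le1$ changes $\|\cdot\|_\de$ by at most $\de\BF(\eta)^{1/2}$. Once they are erased, $\E|X''_h|^p\le Ch(v(\eta)+o(1))$ for each $p\ge2$. We also have $\ka(x,y)\le|x||y|^{r-1}+1_{\{r>2\}}|x|^{r-1}|y|$. By independence and (\ref{poinc}),
\[
\E k(X''_h,X^c_h)^2+\Var\xi''_h\le Cha_h^2(v(\eta)+o(1)).
\]
Therefore, for the original process,
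\[
\lim_{\de\to0}\ \limsup_h\Big(\|X''_h\|_\de+\|(\xi_h-f(X^c_h))/a_h\|_\de\Big)=0.
\]

In particular $\Phi_h(a_h)$ is bounded. Lemma \ref{Lpair} and (\ref{diff}) do not use $c=0$. So, as in Step 3 of Section \ref{end}, it only remains to find the Gaussian covariance of a subsequential limit $(X,Z)$. By (\ref{semi}), for $t\in\R$ the Gaussian variance of $tX+Z$ is
\[
\lim_{\de\to0}\lim_h\|tX^c_h+f(X^c_h)/a_h\|_\de^2=ct^2+c^r(\mu_{2r}-\mu_r^2)1_{\{r\le2\}}.
\]
There is no cross term, because $f$ is even. So the Gaussian part of $Z$ is independent of $X$ and has the stated variance. \fin

\subsection{The elementary cases.}\label{elem}

The identities below hold on any bounded time interval, up to deterministic terms, with probability tending to $1$.

In cases (E1) and (E2), no sampling interval contains two jumps. So the error is the sum of $k(\De X_s,\Bb h)$ over the jumps. This sum vanishes in case (E1), and $k(x,\Bb h)\sim-|\Bb h|^r$ in case (E2).

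In case (E3) we use $|l-l'|-l-l'=-2(l\wedge l')$. The error is $-2$ times the sum of the increments of $L$ over the intervals that contain a jump of $L'$. Given $L'$, these increments are independent copies of $L_h$. This proves that the condition of Remark 1 is sufficient. It also shows that there is no CLT if $L'=0$ or $L_h/a_h\to0$. Conversely, suppose that $L'\ne0$ and that $Z^h$ converges stably in law. Apply (\ref{one}) to the jumps of $L'$. As in Lemma \ref{Lapr} and Step 2 of Section \ref{end}, $L_h/a_h$ is tight, and its limit law is determined by the L\'evy measure of $(X,Z)$. \fin

\end{document}
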